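\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}

\def\rmi{\mathrm{i}}
\def\rme{\mathrm{e}}
\def\rmd{\mathrm{d}}
\def\ad{\mathrm{ad}\,}
\def\Ad{\mathrm{Ad}\,}
\def\bbbc{\mathbb{C}}
\def\bbbr{\mathbb{R}}
\def\fg{\mathfrak{g}}
\def\fk{\mathfrak{k}}
\def\fp{\mathfrak{p}}
\def\fm{\mathfrak{m}}
\def\fz{\mathfrak{z}}
\def\cO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\bC{\mathbf{C}}

\begin{document}

\title{Quadratic bundles on Hermitian symmetric spaces.
Poles of arbitrary order and soliton resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Fordy's derivative nonlinear Schr\"odinger equation on an arbitrary irreducible compact Hermitian symmetric space, the exceptional ones included. We describe all solutions obtained from the zero solution by a rational dressing factor. The poles may have any order and may lie on the continuous spectrum. Each pole carries a partition whose length is at most the rank of the space. The solutions are global, belong to all Sobolev spaces and obey an exact mass formula. Unless two different poles produce the same trajectory, a solution splits as $t\to\pm\infty$, in every Sobolev norm, into scalar Kaup--Newell solitons with constant polarizations. A part $k$ of a partition produces $k$ solitons. They separate like $\log|t|$ if the pole is generic. If the pole is embedded they separate like $\sqrt{|t|}$, at rates given by the zeros of a generalized Hermite polynomial.
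\end{abstract}

\section{Introduction}

The derivative nonlinear Schr\"odinger equation (DNLS)
\begin{equation}
\rmi q_t+q_{xx}+2\rmi\left(|q|^2q\right)_x=0
\label{dnls}
\end{equation}
was integrated by Kaup and Newell \cite{KN} by means of a Lax operator quadratic in the spectral parameter. It has two kinds of solitons. Those of the first kind decay exponentially. Those of the second kind, the algebraic solitons, decay like $1/x$ and correspond to eigenvalues embedded in the continuous spectrum.

Fordy \cite{F} attached a multi-component version of (\ref{dnls}) to every Hermitian symmetric space. In the notation of Section \ref{qb} it reads
\begin{equation}
\rmi q_t+q_{xx}+\rmi\left[[q,q^\dag],q\right]_x=0,\qquad q(x,t)\in\fp^+ .
\label{fordy}
\end{equation}
For the series $\mathbf{A.III}$, Valchev \cite{V} adapted the dressing method of Zakharov and Shabat \cite{ZS} to this equation. He considered factors with simple poles, on or off the continuous spectrum, and computed the solutions that come from one pair of poles with residues of rank one. He proposed the other symmetric spaces as a subject for further work. The same problem, along with the study of multi-soliton and rational solutions on such spaces, is raised by Gerdjikov, Grahovski and Ivanov \cite{GGI}.

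More is known about scalar equations. Multiple-pole solutions of the cubic Schr\"odinger equation split into solitons that separate logarithmically \cite{O,S}. Guo, Ling and Liu \cite{GLL} constructed higher order solitons and rational solutions of (\ref{dnls}), and observed that two algebraic solitons collide without a shift. Jenkins, Liu, Perry and Sulem \cite{JLPS} proved soliton resolution for (\ref{dnls}) for generic data, which excludes embedded eigenvalues. The closest work on embedded poles concerns the massive Thirring model. The double algebraic soliton was found in \cite{HHP}, and Zhao, He, Feng and Pelinovsky \cite{ZHFP} recently treated one embedded pole of any order $k$. They obtain mass quantization and a splitting into $k$ algebraic solitons on the scale $\sqrt{|t|}$. Both conclusions rest on the assumption that a certain polynomial has exactly $k$ real zeros, which they check numerically for $k\le6$.

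Our purpose is to describe the whole class of dressed solutions of (\ref{fordy}). We allow any irreducible compact Hermitian symmetric space and any number of generic and embedded poles, of any order and rank. We show that every pole carries a partition. The main result, Theorem \ref{main}, expresses the mass and the long-time behaviour of the solution through these partitions. The count of real zeros needed for DNLS is proved along the way (Lemma \ref{zeros}). We use the Hermitian reduction throughout. It covers the sign choices $\mathcal{E}=1$ and $\mathcal{E}=\bC$ of \cite{V}, but not the mixed signatures also allowed there.

Section \ref{qb} fixes notation. In Section \ref{dres} we construct the dressing factors and find normal forms for their poles. Section \ref{sol} treats the particular solutions that serve as building blocks. Section \ref{asym} contains the main theorem and its proof, and we close with some comments.

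\section{Quadratic bundles and Hermitian symmetric spaces}\label{qb}

Let $G\subset\mathrm{SL}(N,\bbbc)$ be a simply connected simple complex Lie group, stable under Hermitian conjugation $\dag$, and let $U$ be its unitary subgroup. Complex conjugation is denoted by $*$. Let $J=J^\dag\in\fg$ be such that $\ad J$ has the eigenvalues $-1,0,1$, with eigenspaces
\[\fg=\fp^-+\fk+\fp^+ .\]
Let $K$ be the centralizer of $J$ in $G$. Then $U/(U\cap K)$ is an irreducible compact Hermitian symmetric space, and every such space arises in this way. We denote its rank by $r$. The Cartan involution is conjugation by $\bC=\rme^{\rmi\pi J}$. The centralizer of $\bC$ is connected \cite{St}, so it equals $K$. We normalize the invariant form so that long roots have squared length $2$, and put
\[|Y|^2=\langle Y,Y^\dag\rangle,\qquad \fm=\{Y+Y^\dag\,|\;Y\in\fp^+\}.\]

A \emph{frame} is a set $e_1,\dots,e_r\in\fp^+$ conjugate under $U\cap K$ to unit root vectors of Harish-Chandra's strongly orthogonal long roots. Its members are orthonormal and may be multiplied by phases. We call a member of a frame a \emph{polarization}, and write $h_i=[e_i,e_i^\dag]$, $a_i=e_i+e_i^\dag$. The following facts are standard \cite{H,L}.
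\begin{enumerate}
\item[(F1)] Any commuting subset of $\fm$ lies in the real span of $a_1,\dots,a_r$ for some frame. In particular every $Y\in\fp^+$ equals $\sum c_ie_i$ for some frame. The number of nonzero $c_i$, called the rank of $Y$, is invariant under $K$.
\item[(F2)] The triples $(e_i,h_i,e_i^\dag)$ span commuting copies of $\mathfrak{sl}(2)$. They define a homomorphism $\iota:\mathrm{SL}(2)^r\to G$, whose image commutes with $J-\frac12\sum h_i$.
\item[(F3)] Let $e=e_1+\dots+e_n$. Since $(\ad e)^3=0$, the $\mathfrak{sl}(2)$ generated by $e$ and $e^\dag$ splits $\fg$ into irreducible modules of dimension at most $3$.
\end{enumerate}

Consider the Lax pair
\begin{equation}
\begin{split}
L(\lambda)&=\rmi\partial_x+\lambda Q-\lambda^2J,\qquad Q=q+q^\dag,\\
A(\lambda)&=\rmi\partial_t+\lambda A_1+\lambda^2[q,q^\dag]+\lambda^3Q-\lambda^4J,
\end{split}
\label{lax}
\end{equation}
where $q\in\fp^+$ and $A_1\in\fp^++\fp^-$. The coefficients of $\lambda^3$ and $\lambda$ in $[L,A]=0$ give $[J,A_1]=\rmi Q_x+[Q,[q,q^\dag]]$ and $Q_t=A_{1,x}$. Together they yield (\ref{fordy}). The continuous spectrum of $L$ is the union of the real and imaginary axes.

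\begin{ex}
For $\mathbf{A.III}$ we have $G=\mathrm{SL}(m+n,\bbbc)$ and $r=\min(m,n)$. The space $\fp^+$ consists of $m\times n$ matrices, and polarizations are matrices of rank one and norm one. Equation (\ref{fordy}) becomes $\rmi q_t+q_{xx}+2\rmi(qq^\dag q)_x=0$, which is the equation of \cite{V} with $\mathcal{E}=1$ up to scaling. The case $\mathcal{E}=\bC$ reduces to it by $\lambda\to\rmi\lambda$, $x\to-x$. For $m=n=1$ we get (\ref{dnls}), with $J=\sigma_3/2$. In that case we write $e$ for the upper triangular matrix unit, and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. \hfill$\Box$
\end{ex}

\section{Dressing method}\label{dres}

The fundamental solution for $q=0$ is
\[\Psi_0=\rme^{-\rmi\theta J},\qquad\theta=\lambda^2x+\lambda^4t .\]
Dressing factors belong to the group $\cR$ of rational $G$-valued functions with
\begin{equation}
g(0)=1,\qquad g(\lambda^*)^\dag g(\lambda)=1,\qquad \bC g(-\lambda)\bC^{-1}=g(\lambda).
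\label{red}
\end{equation}
The factors of \cite{V} take values in $\mathrm{GL}(m+n)$. Dividing the first column by the determinant brings them into $\cR$ without changing the potential.

An element of $\cR$ is unitary on the real axis. Hence it has no real poles, and $g_\infty=g(\infty)$ exists and lies in $U\cap K$. The poles form orbits $\{\pm\mu,\pm\mu^*\}$, which we represent by points
\[\mu_j=\rho_j\rme^{\rmi\varphi_j},\qquad 0<\varphi_j\le\pi/2,\qquad j=1,\dots,M.\]
A pole is \emph{generic} if $\varphi_j<\pi/2$. Otherwise it is imaginary and lies on the continuous spectrum.

For multiple poles it is convenient to replace residues by cosets, as in the theory of loop groups \cite{PS}. Let $\cO$ and $\cM$ be the rings of holomorphic and meromorphic germs at a point $\mu$. A \emph{datum} at $\mu$ is a coset $[\gamma]=\gamma\,G(\cO)$ with $\gamma\in G(\cM)$. It is determined by the module $\gamma\cO^N$. The datum of $g\in\cR$ at $\mu$ is $[g^{-1}]$. Put
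\[\gamma^\#(\lambda)=\bC\left(\gamma(-\lambda^*)^\dag\right)^{-1}\bC^{-1}.\]
Elements of $\cR$ satisfy $g^\#=g$. At an imaginary pole we therefore require the datum to be \emph{real}, that is, fixed by $\#$.

We say that data converge if they have representatives with poles of bounded order whose Laurent coefficients converge. Limits are unique and respect reality. Convergence is preserved under left multiplication by germs that converge in the same sense.

\begin{prop}\label{interp}
For any data $W_1,\dots,W_M$ at $\mu_1,\dots,\mu_M$ there is exactly one $g\in\cR$ that has these data and no poles outside the orbits of the $\mu_j$. It depends continuously on the data.
\end{prop}

\begin{proof}
Place $W_j^\#$ at $-\mu_j^*$. This gives data $[\gamma_\mu]$ on a finite subset $S$ of the upper half plane. Put
\[b(\lambda)=\prod_{\mu\in S}\left(\frac{1-\lambda/\mu}{1-\lambda/\mu^*}\right)^{D},\]
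with $D$ so large that all $b\gamma_\mu$ are holomorphic. Let $\mathcal{H}$ be the $\bbbc^N$-valued Hardy space of the upper half plane. The functions whose germs lie in $b\gamma_\mu\cO^N$ for all $\mu\in S$ form an invariant subspace of finite codimension. By the Beurling--Lax theorem \cite{Lax} it equals $\Theta\mathcal{H}$, where $\Theta$ is rational and inner, and we may take $\Theta(0)=1$.

The function $g=b\Theta^{-1}$ is unitary on the real axis. It is regular and invertible in the upper half plane outside $S$, and $g\gamma_\mu\in\mathrm{GL}(N,\cO)$. The quotient of two functions with these properties is entire and bounded, so $g$ is unique. Uniqueness gives $g^\#=g$, and (\ref{red}) follows.

By Chevalley's theorem, and because $G$ has no nontrivial characters, $G$ is the stabilizer in $\mathrm{GL}(N)$ of a tensor $\mathsf{t}$. Near $\mu$ the function $g\mathsf{t}=g\gamma_\mu\mathsf{t}$ is regular. It is regular near $\mu^*$ too, by (\ref{red}) and $G^\dag=G$. Hence it is constant, and $g$ takes values in $G$.

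Finally, let the data converge, with representatives $\gamma_n\to\gamma$ at a given pole. The factors $g_n$ have poles of bounded order and are unitary on the real axis, so they lie in a compact set. Any limit point $g$ satisfies $g\gamma\in G(\cO)$, because $g_n\gamma_n\in G(\cO)$. By uniqueness the whole sequence converges.
\end{proof}

The factor can be computed by linear algebra. The orthogonal complement of $\Theta\mathcal{H}$ consists of the rational $f$ that vanish at infinity, have poles only in $S^*$, and make every $f(\lambda^*)^\dag b\gamma_\mu$ holomorphic. Let the columns of $E(\lambda)$ be a basis of this space. Comparing the two standard expressions for its reproducing kernel, with one argument equal to $0$, we get
\begin{equation}
b\,g^{-1}=1+2\pi\rmi\lambda\,E(\lambda)\Gamma^{-1}E(0)^\dag,\qquad
\Gamma=\int_{\bbbr}E^\dag E\,\rmd\lambda>0 .
\label{gram}
\end{equation}

Now let the data evolve by the rule
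\begin{equation}
W_j(x,t)=\Psi_0(x,t,\cdot)\,W_j ,
\label{flow}
\end{equation}
and let $g(x,t,\lambda)$ be the corresponding factor. In (\ref{gram}) this replaces $E$ by the sum of the principal parts of $\Psi_0E$. The matrix $\Gamma$ remains positive, so $g$ is real analytic on the whole $(x,t)$-plane. That unitarity makes dressing global is an idea of Uhlenbeck and Terng \cite{TU}. It applies to embedded poles here because they do not lie on the real axis.

\begin{theorem}\label{global}
Define $Q=q+q^\dag$ by $gJg^{-1}=J-Q/\lambda+O(\lambda^{-2})$. Then $q$ is a real analytic solution of (\ref{fordy}) on $\bbbr^2$. Every solution obtained from zero by a factor with values in $\cR$ is of this form. Moreover:
\begin{enumerate}
\item[(i)] each $\partial_x^sq$ is a bounded continuous function of the data $W_j(x,t)$;
\item[(ii)] if $\chi(k)=\det\Ad k|_{\fp^+}$, then $-\partial_x\arg\chi(g_\infty)=c|q|^2$, where $c>0$ depends only on $\fg$;
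\item[(iii)] $\|q(\cdot,t)\|_{H^s(I)}\le C_s\|q(\cdot,t)\|_{L^2(I)}$ for all integers $s\ge0$, all $t$ and all intervals $I$ of length at least $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Rule (\ref{flow}) says that $\Phi=g\Psi_0\,g(0,0,\cdot)^{-1}$ is an entire $G$-valued function of $\lambda$. Therefore
\[\rmi\Phi_x\Phi^{-1}=\rmi g_xg^{-1}+\lambda^2gJg^{-1},\qquad
\rmi\Phi_t\Phi^{-1}=\rmi g_tg^{-1}+\lambda^4gJg^{-1}\]
are polynomials in $\lambda$. They vanish at $\lambda=0$, so they are the parts of positive degree in the expansions of $\lambda^2gJg^{-1}$ and $\lambda^4gJg^{-1}$ at infinity.

Write $g=\exp(Y_1/\lambda+Y_2/\lambda^2+\dots)g_\infty$. By (\ref{red}), $Y_1\in\fp^++\fp^-$, $Y_2\in\fk$ and $Q\in\fm$. Expanding, we find $Y_1=q-q^\dag$ and
\[gJg^{-1}=J-Q\lambda^{-1}-[q,q^\dag]\lambda^{-2}-A_1\lambda^{-3}+\dots\]
with $A_1\in\fp^++\fp^-$. Thus $L\Phi=A\Phi=0$, and (\ref{fordy}) follows. Conversely, suppose that $g(x,t,\cdot)\in\cR$ and that $g\Psi_0$ solves the linear problems of (\ref{lax}). Then $\Phi$ solves them with $\Phi(0,0)=1$. So it is entire, which is (\ref{flow}).

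The constant term of $\rmi\Phi_x\Phi^{-1}$ gives $\rmi(\partial_xg_\infty)g_\infty^{-1}=[q,q^\dag]$. For $Z\in\fk$ we have
\[\mathrm{tr}\,(\ad Z|_{\fp^+})=\tfrac12\mathrm{tr}\,(\ad J\,\ad Z)=c\langle J,Z\rangle .\]
Since $\langle J,[q,q^\dag]\rangle=|q|^2$, we obtain (ii).

Write $g$ over a fixed common denominator. Take the real and imaginary parts of the coefficients of the numerator as coordinates. They stay in a compact set, and $Q$ is a polynomial in them. The equation $\rmi g_x=\lambda^2[J,g]-\lambda Qg$ then shows that the real components of every $\partial_x^sq$ are polynomials in these coordinates. This proves (i).

For (iii) we use Bautin's argument with ideals (cf.\ \cite{FY}). By Hilbert's basis theorem, the ideal generated by all these polynomials is generated by those with $s<s_0$, for some $s_0$. Hence $|\partial_x^sq|\le C_s\sum_{l<s_0}|\partial_x^lq|$ pointwise, for every $s$. On unit intervals we have
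\[\|\partial_x^lq\|_{L^2}\le\epsilon\|\partial_x^{s_0}q\|_{L^2}+C_\epsilon\|q\|_{L^2},\qquad l<s_0 .\]
These two inequalities give (iii) on unit intervals, and summation gives the general case.
\end{proof}

Multiplying all data by $\rme^{\rmi\psi J}$, $\psi\in\bbbr$, conjugates $g$ by this matrix and multiplies $q$ by $\rme^{\rmi\psi}$. A \emph{vacuum} is a datum $[\kappa]$ with $\kappa\in K(\cM)$ at a generic pole, or the trivial datum $[1]$ at an imaginary pole. Vacua are fixed by $\rme^{\rmi\psi J}$ and by (\ref{flow}). By uniqueness, a factor $d$ whose data are all vacua commutes with every $\rme^{\rmi\psi J}$, so it takes values in $K$. Replacing $g$ by $gd^{-1}$ replaces $W_j$ by $dW_j$ and does not change $q$.

\subsection{Generic case}

The following normal form is an analogue of the Smith form of a matrix.

\begin{lemma}\label{smith}
Let $w$ be a local coordinate vanishing at a generic pole. Every datum there has the form
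\begin{equation}
W=\Big[\kappa\exp\sum_{i=1}^rw^{-k_i}e_i\Big]
\label{nf1}
\end{equation}
for some $\kappa\in K(\cM)$, some frame and some integers $k_1\ge\dots\ge k_r\ge0$.
\end{lemma}

\begin{proof}
Let $W=[\gamma]$ and $P=K\exp\fp^+$. Since $G/P$ is projective, the map $\gamma^{-1}P$ extends holomorphically to $w=0$ and lifts locally to $G$. Hence $W=[\kappa\exp F]$ with $\kappa\in K(\cM)$ and $F$ a meromorphic germ in $\fp^+$.

Suppose that $F$ takes values in a graded $\dag$-stable subalgebra $\fz$; initially $\fz=\fg$. Let $F=w^{-n}(Y+O(w))$ with $n>0$ and $Y\ne0$, and let $\fz'$ be the centralizer of $Y$ and $Y^\dag$ in $\fz$. By invariance of the form, the orthogonal complement of $[\fz\cap\fk,Y]$ in $\fz\cap\fp^+$ is $\fz'\cap\fp^+$. So the map
\[(\fz\cap\fk)\times(\fz'\cap\fp^+)\to\fz\cap\fp^+,\qquad (X,Z)\mapsto\rme^{\ad X}(Y+Z),\]
is a submersion at the origin. By the implicit function theorem,
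\[F=\rme^{\ad X(w)}\left(w^{-n}Y+F'\right),\]
where $X$ is holomorphic, and $F'$ takes values in $\fz'\cap\fp^+$ and has a pole of smaller order.

We repeat this step with $F'$ and $\fz'$ until the remainder is holomorphic. Later conjugations fix the elements $Y$ found earlier. After changing $\kappa$ we may thus take $F=\sum_lw^{-n_l}Y_l$, where $[Y_l,Y_{l'}^\dag]=0$ for $l\ne l'$. By (F1), $Y_l=\sum_ic_{li}e_i$ in a common frame, with real $c_{li}$. The relations $\sum_ic_{li}c_{l'i}h_i=0$ show that each $e_i$ occurs in at most one $Y_l$. Conjugation by an element of $\exp\sum\bbbc h_i$ makes the nonzero coefficients equal to $1$.
\end{proof}

\subsection{Degenerate case (imaginary poles)}

At an imaginary pole we use the coordinate $u=\lambda^2-\mu^2$. Let $\mathsf{D}_c$ denote the dilation $[\gamma(u)]\mapsto[\gamma(cu)]$. For real $c\ne0$ it preserves reality. The next lemma is a case of the Cartan decomposition of real loop groups (cf.\ \cite{N}).

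\begin{lemma}\label{cartan}
Every real datum has the form
\begin{equation}
W=[\gamma u^\nu],\qquad\nu=\sum_{i=1}^rk_ia_i,\qquad\gamma\in G(\cO),\quad\gamma|_{u=0}=1,
\label{nf2}
\end{equation}
for some frame and some integers $k_1\ge\dots\ge k_r\ge0$.
\end{lemma}

\begin{proof}
By the Bruhat decomposition \cite[Ch.~8]{PS}, $W=[\gamma u^\nu]$ with $\gamma\in G(\cO)$, $\nu=\nu^\dag$ and $\rme^{2\pi\rmi\nu}=1$. The coset $[u^\nu]$ is fixed by a Borel subgroup of $G$. By the Iwasawa decomposition we may therefore conjugate $\nu$ by an element of $U$ and assume $\gamma|_{u=0}=1$.

Then $[u^\nu]=\lim_{c\to0}\mathsf{D}_cW$ is real. This coset determines the filtration of $\bbbc^N$ by the eigenvalues of $\nu$, and hence the Hermitian matrix $\nu$ itself. Since $(u^\nu)^\#=u^{-\bC\nu\bC^{-1}}$, we get $\nu\in\fm$. By (F1), $\nu=\sum k_ia_i$ with real $k_i\ge0$.

The numbers $2k_i$ are eigenvalues of $\ad\nu$, so they are integers. Subtracting the integer parts of the $k_i$ leaves $\nu'=\frac12\sum_{i\in I}a_i$, with $\rme^{2\pi\rmi\nu'}=1$. By (F3) the eigenvalues of $\ad\nu'$ lie in $\{0,\pm1\}$. A nonzero minuscule coweight does not belong to the coroot lattice, and $G$ is simply connected. Thus $\nu'=0$.
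\end{proof}

For each datum we fix a representation (\ref{nf1}) or (\ref{nf2}). We call $\mathbf{k}=(k_1,\dots,k_r)$ its \emph{type} and put $|\mathbf{k}|=\sum k_i$. Every type occurs; in (\ref{nf2}) any $\gamma=\gamma^\#$ gives a real datum. We write $(1^n)$ for the type with $n$ parts equal to $1$ and the rest zero.

For the type $(1^n)$, formula (\ref{nf2}) simplifies. Let $\beta=a_1+\dots+a_n$. Let $\fg_l$, $|l|\le2$, be the eigenspaces of $\ad\beta$, and let $\Pi$ be the projection onto the abelian subalgebra $\fg_2$. Then
\begin{equation}
[\gamma u^\beta]=[\rme^{uX}u^\beta],\qquad X=\Pi Z,\qquad\mbox{if }\ \gamma=1+uZ+O(u^2).
\label{slice}
\end{equation}
Indeed, $\rme^{-uX}\gamma=\rme^{Y(u)}$ with $Y=O(u)$ and $\Pi Y=O(u^2)$, so $u^{-\beta}Yu^\beta$ is holomorphic. The datum determines $X\in\fg_2$, because $\rme^{uX}u^\beta=u^\beta\rme^{X/u}$.

\section{Particular solutions}\label{sol}

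For a pole $\mu=\rho\rme^{\rmi\varphi}$ we use the notation
\[v=-2\,\mathrm{Re}\,\mu^2,\quad\eta=\mathrm{Im}\,\mu^2,\quad y=x-vt,\quad\psi=\rho^4t+vy/2,\quad u=\lambda^2-\mu^2 .\]
Then $-\rmi\theta(\mu)=\rmi\psi+\eta y$.

\begin{ex}\label{scalar}
Let $G=\mathrm{SL}(2)$ and consider one pole of type $(1)$. The first row of $g$ is
\[\left(\frac{\alpha_1\lambda^2-\mu^{*2}}{\lambda^2-\mu^{*2}},\ \frac{\alpha_2\lambda}{\lambda^2-\mu^2}\right),\]
the second row follows from unitarity, and $q=\alpha_1\alpha_2$. For the generic datum $[\exp(2\rmi\eta\zeta_0e/u)]$, put $\zeta=\zeta_0\rme^{\rmi\psi+\eta y}$. The pole conditions give
\[\alpha_1=\frac{1+\rme^{-2\rmi\varphi}|\zeta|^2}{1+\rme^{2\rmi\varphi}|\zeta|^2},\qquad
\alpha_2=\frac{-2\rmi\eta\zeta}{\mu\left(1+\rme^{2\rmi\varphi}|\zeta|^2\right)} .\]
For the datum $[u^{\sigma_1}]$ at $\mu=\rmi\rho$ they give
\[\alpha_1=\frac{2\rmi\rho^2y-1}{2\rmi\rho^2y+1},\qquad\alpha_2=\frac{-2\rmi\rho\,\rme^{\rmi\psi}}{1+2\rmi\rho^2y} .\]
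Up to a translation and a constant phase we recover the solitons of \cite{KN}:
\begin{equation}
s_\mu(x,t)=\left\{\begin{array}{ll}
2\rho\sin2\varphi\;\rme^{\rmi\psi+\eta y}\,\dfrac{1+\rme^{2\eta y-2\rmi\varphi}}{\left(1+\rme^{2\eta y+2\rmi\varphi}\right)^2},&\varphi<\pi/2,\\[4mm]
2\rho\,\rme^{\rmi\psi}\,\dfrac{1-2\rmi\rho^2y}{(1+2\rmi\rho^2y)^2},&\varphi=\pi/2 .
\end{array}\right.
\label{soliton}
\end{equation}
In both cases $|s_\mu|^2=-\partial_x\arg\alpha_1$, whence $\int|s_\mu|^2\rmd x=4\varphi$. \hfill$\Box$
\end{ex}

By (F2), applying $\iota$ to $r$ scalar factors with potentials $q_i$ gives a factor with potential $\sum q_ie_i$. For the type $(1^n)$ nothing else occurs.

\begin{lemma}\label{simple}
Let the datum $W$ at $\mu$ have type $(1^n)$, and let all other data be vacua. Then
\[q=\sum_{i=1}^ns_\mu(x-c_i,t)f_i ,\]
where the $c_i$ are real and $f_1,\dots,f_n$ are distinct members of a frame.
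\end{lemma}

\begin{proof}
Let $d$ have the same vacuum data at the other poles. At $\mu$ let it have the datum $[\kappa]$, with $\kappa$ from (\ref{nf1}), or $[1]$ if $\mu$ is imaginary. Passing to $gd^{-1}$ leaves a single orbit of poles, with datum $dW$.

If $\mu$ is generic, then $d\kappa\in K(\cO)$. Hence $dW=[\exp(Y/w)]$, where $Y$ has rank $n$. The claim follows from (F1) and Example \ref{scalar}.

If $\mu$ is imaginary, then $d(\mu)\in U\cap K$ because $d^\#=d$. So $dW$ again has type $(1^n)$, and by (\ref{slice}) it equals $[\rme^{uX}u^\beta]$ with $X\in\fg_2$. Reality means $X=-\bC X^\dag\bC^{-1}$, which implies $Y=[\rmi J,X]\in\fm$.

Let $\mathfrak{s}$ be the $\mathfrak{sl}(2)$ of (F3), with $e=e_1+\dots+e_n$. A nonzero $X\in\fg_2$ generates a three-dimensional $\mathfrak{s}$-module. We identify this module with $\mathfrak{sl}(2)$ so that $X$ becomes $\sigma_2+\rmi\sigma_3$, while $\ad\beta$ becomes $\ad\sigma_1$. The image of $(\ad e)^2$ lies in $\fp^+$, so $\ad J$ acts on the module as $\ad\sigma_3/2$. Thus $Y$ becomes $\sigma_1$. This shows that $[\beta,Y]=0$, and also that $X\mapsto[\rmi J,X]$ is injective on $\fg_2$.

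By (F1) we can change the frame so that both $\beta$ and $Y$ are real combinations of the $a_i$. Since $[[e,e^\dag],e]=2e$, the coefficients of $\beta$ are $0$ or $\pm1$. After reordering and changing signs we still have $\beta=a_1+\dots+a_n$. The $a_i$ with $i>n$ commute with $\mathfrak{s}$, so they are orthogonal to $Y$. Hence $Y=\sum_{i\le n}b_ia_i$ with real $b_i$. By injectivity, $X$ is the sum of the elements $b_i(\sigma_2+\rmi\sigma_3)$ of the first $n$ copies of $\mathfrak{sl}(2)$. Finally, (\ref{slice}) gives
\[[\rme^{b_iu(\sigma_2+\rmi\sigma_3)}u^{\sigma_1}]=[\rme^{2\rmi b_iu\sigma_3}u^{\sigma_1}] .\]
This is the datum of an algebraic soliton, translated and multiplied by a phase.
\end{proof}

\section{Long-time behaviour}\label{asym}

Put $\vartheta(u)=\xi u+\tau u^2$, and define real symmetric $k\times k$ matrices $B(\xi,\tau)$ by the Taylor coefficients with $0\le a,b<k$ in
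\[\frac{2}{u-u'}\,\sin\frac{\vartheta(u)-\vartheta(u')}{2}=\sum_{a,b\ge0}B_{ab}\,u^au'^{\,b}.\]
Let $P_k(\xi)=\det B(\xi,1)$. If $\rme^{\rmi\vartheta}=\sum p_nu^n$, the left side equals
\[-\rmi\,\rme^{-\rmi\vartheta(u)/2}\,\rme^{-\rmi\vartheta(u')/2}\sum_{a,b\ge0}p_{a+b+1}u^au'^{\,b}.\]
Therefore
\begin{equation}
B=-\rmi\,T\,(p_{a+b+1})_{0\le a,b<k}\,T^T
\label{hankel}
\end{equation}
with a unipotent triangular matrix $T$. The $p_n$ are rescaled Hermite polynomials. So $P_k$ is, up to complex rescaling, the generalized Hermite polynomial $H_{k,k}$ of \cite{NY}. The first cases are
\[P_1=\xi,\qquad P_2=\frac{\xi^4-12}{12},\qquad P_3=\frac{\xi(\xi^8-72\xi^4-2160)}{8640}.\]
Lemma \ref{zeros} below shows that $P_k$ has exactly $k$ distinct real zeros.

To every nonzero part $k$ of the type of a pole we attach $k$ functions, which we call \emph{drifts}:
\begin{equation}
\delta(t)=\left\{\begin{array}{lll}
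\ell\,\eta^{-1}\log|t|,&\ell=1-k,\,3-k,\dots,\,k-1,&\mbox{generic pole},\\[1mm]
\xi\sqrt{|t|},&\xi\in\bbbr,\ \ P_k(\xi)=0,&\mbox{imaginary pole}.
\end{array}\right.
\label{drift}
\end{equation}
A pole $\mu_j$ of type $\mathbf{k}_j$ thus has drifts $\delta_{j\alpha}$, $\alpha=1,\dots,|\mathbf{k}_j|$, counted with repetition. The curves $x=v_jt+\delta_{j\alpha}(t)$ are its \emph{tracks}.

\begin{theorem}\label{main}
Let $q$ be any solution given by Theorem \ref{global}, and let $s\ge0$.
\begin{enumerate}
\item[(a)] For all $t$ we have $q(\cdot,t)\in H^s(\bbbr)$ and
\[\int_{\bbbr}|q|^2\,\rmd x=4\sum_{j=1}^M|\mathbf{k}_j|\,\varphi_j .\]
\item[(b)] Suppose that no track belongs to two different poles. This holds if the velocities $v_j$ are distinct, and in particular if all poles are imaginary. Then there are real constants $c^\pm_{j\alpha}$ and polarizations $f^\pm_{j\alpha}$ such that
\[\lim_{t\to\pm\infty}\Big\|q(\cdot,t)-\sum_{j,\alpha}\rme^{\rmi v_j\delta_{j\alpha}(t)/2}\,
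s_{\mu_j}\!\left(\cdot-\delta_{j\alpha}(t)-c^\pm_{j\alpha},\,t\right)f^\pm_{j\alpha}\Big\|_{H^s}=0 .\]
The polarizations of solitons that share a track are distinct members of one frame.
\item[(c)] Suppose that all poles are imaginary, and let $q_j$ be the solution defined by the single datum $W_j$. Then $\|q-\sum_jq_j\|_{H^s}\to0$ both as $t\to-\infty$ and as $t\to+\infty$.
\end{enumerate}
\end{theorem}

Part (c) says that groups of algebraic solitons with different velocities pass through each other with no change of position, phase or polarization.

Under (\ref{flow}) the data evolve independently of each other. The proof therefore rests on a statement about one datum.

\begin{prop}\label{one}
Let $W$ be a datum at $\mu$. Let $\delta_1<\dots<\delta_n$ be its distinct drifts, ordered for large $|t|$, and put $\delta_0=-\infty$, $\delta_{n+1}=+\infty$. There are vacua $V_0,\dots,V_n$ with the following properties. In (i) and (ii) either $t\to+\infty$ or $t\to-\infty$.
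\begin{enumerate}
\item[(i)] Along $y=\delta_l(t)$ the datum $\rme^{-\rmi\psi J}W(x,t)$ converges to a datum of type $(1^{n_l})$, where $n_l$ is the multiplicity of $\delta_l$.
\item[(ii)] If $y-\delta_l(t)\to+\infty$ and $\delta_{l+1}(t)-y\to+\infty$, then $W(x,t)\to V_l$.
\item[(iii)] For bounded $t$, the datum $W(x,t)$ tends to $V_0$ as $x\to-\infty$ and to $V_n$ as $x\to+\infty$.
\end{enumerate}
\end{prop}

\subsection{Proof of Proposition \ref{one} in the generic case}

Choose the local coordinate $w=-\rmi(\lambda^2-\mu^2)(\lambda^2-\mu^{*2})$. Then
\[-\rmi\theta=\rmi\psi+\eta y+tw-\rmi yu .\]
The germ $\kappa$ in (\ref{nf1}) commutes with $\Psi_0$. So $W(x,t)$ is $\kappa$ times the image under $\iota$ of the scalar data
\[[\exp(Fe)],\qquad F=\rme^{\rmi\psi+\eta y}\,w^{-k}\,\rme^{tw-\rmi yu},\qquad k=k_1,\dots,k_r .\]
We study one of them, with $k\ge1$. It suffices to treat two regimes separately.

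First let $|y|\to\infty$ with $|y|\ge\sqrt{|t|}$. This includes the case of bounded $t$. The Taylor coefficients of $\rme^{\pm(tw-\rmi yu)}$ grow at most polynomially in $y$. If $y\to-\infty$, the Laurent coefficients of $F$ tend to zero, and the datum tends to $[1]$. If $y\to+\infty$, then
\[[\exp(Fe)]=\left[\begin{pmatrix}w^{-k}&0\\ w^{-k}/F&w^k\end{pmatrix}\right]\to[w^{-k\sigma_3}] .\]

Now let $|t|\to\infty$ with $|y|\le\sqrt{|t|}$. For $a\ge0$, the coefficient of $w^{-a-1}$ in $F$ is
\begin{equation}
\rme^{\rmi\psi+\eta y}\,t^{k-1-a}\left(\frac{1}{(k-1-a)!}+o(1)\right),
\label{moments}
\end{equation}
and it vanishes for $a\ge k$. With the convention $1/n!=0$ for $n<0$, we have the classical evaluation
\[\det\left(\frac{1}{(k-1-a-b)!}\right)_{0\le a,b<l}=\pm\prod_{a=0}^{l-1}\frac{a!}{(k-l+a)!}\ne0,\qquad l\le k .\]
So for large $|t|$ the moments (\ref{moments}) have monic orthogonal polynomials $\pi_l(w)$ of degrees $l=0,\dots,k$. This means that the principal part $r_l$ of $\pi_lF$ is $O(w^{-l-1})$ as $w\to\infty$. In particular $\pi_k=w^k$ and $r_k=0$. Substituting $w\to w/t$ in the linear equations for $\pi_l$, we find for $l<k$ that
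\[\pi_l=w^l+o(1),\qquad r_l=\Delta_l\left(w^{-l-1}+o(1)\right)\]
coefficientwise, where
\[\Delta_l=\rme^{\rmi\psi+\eta y}\,t^{k-1-2l}\,(C_l+o(1)).\]
Each $C_l$ is a ratio of two of the determinants above, so $C_l\ne0$. Put $\Delta_k=0$.

Consider the matrices of Fokas, Its and Kitaev \cite{FIK},
\[T_l=\begin{pmatrix}r_{l-1}/\Delta_{l-1}&r_l\\ \pi_{l-1}/\Delta_{l-1}&\pi_l\end{pmatrix},\qquad 0\le l\le k,\]
where the first column is $(1,0)^T$ if $l=0$. The product $\exp(-Fe)T_l$ is holomorphic at $w=0$. Hence $\det T_l$ is a polynomial. It tends to $1$ at infinity, so it equals $1$. Consequently $[\exp(Fe)]=[T_l]$ for every $l$.

If $\Delta_{l-1}\to\infty$ and $\Delta_l\to0$, then $T_l\to w^{-l\sigma_3}$; the first condition is void for $l=0$. These conditions say that $\eta y$ lies between $(2l-1-k)\log|t|$ and $(2l+1-k)\log|t|$, at a diverging distance from both. For $l=0$ there is no lower bound, and for $l=k$ no upper bound.

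On the curve $\eta y=(2l+1-k)\log|t|$, $0\le l<k$, we have $\Delta_{l-1}\to\infty$ and $\rme^{-\rmi\psi}\Delta_l\to\pm C_l$. After removing the phase, the datum tends to $[w^{-l\sigma_3}\exp(\pm C_le/w)]$.

We now apply $\iota$ and multiply by $\kappa$. Between the tracks the limits are vacua of the form $[\kappa w^{-\sum l_ih_i}]$. On a track the limit has the form
\[\Big[\kappa w^{-\sum l_ih_i}\exp\sum_{i\in I}C_i'e_i/w\Big],\qquad C_i'\ne0,\]
where $I$ lists the parts to which the track belongs. This datum has type $(1^{|I|})$. \hfill$\Box$

\subsection{Proof of Proposition \ref{one} in the degenerate case}

Let $G^-$ be the group of $G$-valued polynomials in $1/u$ that equal $1$ at $u=\infty$. We use Birkhoff's theorem \cite[Ch.~8]{PS} in the following form. Every datum equals $[mu^b]$ with $m\in G^-$ and $b=b^\dag$. The data with $b=0$ form an open set, the \emph{big cell}. On this set $m$ is the unique solution of a finite linear system. It therefore has locally bounded degree and depends analytically on parameters.

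Since $m(cu)\to1$ as $|c|\to\infty$, we obtain:
\begin{equation}
\mbox{if $W_n$ converges to a point of the big cell and $|c_n|\to\infty$, then }\mathsf{D}_{c_n}W_n\to[1].
\label{contract}
\end{equation}

\begin{lemma}\label{zeros}
The polynomial $P_k$ has exactly $k$ distinct real zeros. For real $\xi$, the scalar datum $\Lambda_k(\xi,\tau)=[\rme^{-\rmi\vartheta\sigma_3/2}u^{k\sigma_1}]$ lies in the big cell if $\tau=0$ and $\xi\ne0$, and also if $\tau=\pm1$ and $P_k(\xi)\ne0$. If $\tau=\pm1$ and $P_k(\xi)=0$, it equals $[mu^b]$ with $m\in\mathrm{SL}(2)^-$ and $b=\omega e+\omega^*e^\dag$, $|\omega|=1$.
\end{lemma}

\begin{proof}
Write $\Lambda_k=[mu^b]$, and let $\pm n$ be the eigenvalues of $b$, with $n\ge0$. Then $n$ is the dimension of the intersection of the module of $\Lambda_k$ with $u^{-1}\bbbc[u^{-1}]^2$. The module consists of the germs $u^{-k}(f_1,f_2)^T$ with $f_1,f_2\in\cO$ and
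\begin{equation}
\rme^{\rmi\vartheta}f_1+f_2=O(u^{2k}).
\label{pade}
\end{equation}
So $n$ is the dimension of the space of solutions of (\ref{pade}) in polynomials of degree less than $k$. The coefficients of $u^k,\dots,u^{2k-1}$, together with (\ref{hankel}), show that $n=\dim\ker B$.

Let $\tau\ne0$. In a nonzero polynomial solution of (\ref{pade}) both $f_1$ and $f_2$ are nonzero. The Wronskian of $\rme^{\rmi\vartheta}f_1$ and $f_2$ is $O(u^{2k-1})$. Up to sign it equals $\rme^{\rmi\vartheta}$ times
\[\rmi\vartheta'f_1f_2+f_1'f_2-f_1f_2' ,\]
a polynomial of exact degree $\deg f_1+\deg f_2+1$. This forces $\deg f_1=k-1$. Hence $n\le1$.

Let $\mathbf{c}$ and $\mathbf{s}$ be the vectors of the first $k$ Taylor coefficients of $\cos(\vartheta/2)$ and $\sin(\vartheta/2)$. From the definition of $B$,
\[\partial_\xi B=\mathbf{c}\mathbf{c}^T+\mathbf{s}\mathbf{s}^T\ge0 .\]
For $\tau=0$ the entries $(\rmi\xi/2)^a/a!$ of $\mathbf{c}+\rmi\mathbf{s}$ are linearly independent functions of $\xi$, and $B(0,0)=0$. So $B(\xi,0)$ is definite for $\xi\ne0$, with the sign of $\xi$. We also have
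\[B_{ab}(c\xi,c^2\tau)=c^{a+b+1}B_{ab}(\xi,\tau),\qquad B(-\xi,-\tau)=-B(\xi,\tau).\]
It follows that $\det B(\xi,-1)=P_k(\xi)$, and that $B(\xi,1)$ is definite, with the sign of $\xi$, when $|\xi|$ is large.

The $k$ ordered eigenvalues of $B(\xi,1)$ are thus continuous nondecreasing functions that pass from negative to positive values. Each vanishes exactly once, because $P_k$ is a nonzero polynomial. No two vanish together, because $n\le1$. So there are exactly $k$ real zeros.

At a zero, $[u^b]=\lim_{c\to\infty}\mathsf{D}_c\Lambda_k$ is real. As in Lemma \ref{cartan} this gives $b\in\fm$. Since $n=1$, $b$ has the stated form.
\end{proof}

Now take $W$ as in (\ref{nf2}). We have $\theta=-\psi+yu+tu^2$. For any $\varepsilon>0$, put $\xi=\varepsilon y$ and $\tau=\varepsilon^2t$. Then
\[\widehat W:=\rme^{-\rmi\psi J}W(x,t)=\mathsf{D}_{1/\varepsilon}\widetilde W,\qquad
\widetilde W(\xi,\tau,\varepsilon)=\left[\rme^{-\rmi\vartheta J}\gamma(\varepsilon u)\,u^\nu\right].\]
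The family $\widetilde W$ is analytic up to $\varepsilon=0$. At $\varepsilon=0$ it is the image under $\iota$ of the scalar data $\Lambda_{k_i}(\xi,\tau)$. We shall show that all the $V_l$ equal $[1]$. Passing to subsequences, we may assume that $y/\sqrt{|t|}$ has a limit $\xi_0\in[-\infty,+\infty]$.

\emph{Away from the zeros.} If $\xi_0=\pm\infty$, take $\varepsilon=1/|y|$. If $\xi_0$ is finite and is not a zero of any $P_{k_i}$ with $k_i>0$, take $\varepsilon=|t|^{-1/2}$. In both cases Lemma \ref{zeros} shows that $\widetilde W$ converges to a point of the big cell. By (\ref{contract}), $\widehat W\to[1]$, and hence $W(x,t)\to[1]$. This also proves (iii).

\emph{Near a zero.} Suppose that $I=\{i\,|\;k_i>0,\ P_{k_i}(\xi_0)=0\}$ is not empty. Take $\varepsilon=|t|^{-1/2}$, so that $\tau=\pm1$ is fixed. By Lemma \ref{zeros},
\[\widetilde W(\xi_0,\tau,0)=[m_0u^\beta],\qquad m_0\in G^-,\qquad\beta=\sum_{i\in I}\left(\omega_ie_i+\omega_i^*e_i^\dag\right).\]
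We use the notation of (\ref{slice}) for this $\beta$. The big cell is open, so for $(\xi,\varepsilon)$ near $(\xi_0,0)$ we have
\[\widetilde W=[m_0u^\beta m'],\qquad m'=1+m_1/u+\dots\in G^- .\]
Here $m'$ is analytic in $(\xi,\varepsilon)$ and equals $1$ at $(\xi_0,0)$. Put $X=\Pi m_1$.

Near $u=\infty$, the inverse function theorem gives $m'=\rme^Z\rme^{Z'}$, where
\[Z=O(1/u)\in\bigoplus_{l\le1}\fg_l,\qquad Z'=X/u+O(u^{-2})\in\fg_2 .\]
Both $u^\beta Zu^{-\beta}$ and $u^\beta Z'u^{-\beta}-uX$ are bounded at infinity, and $\fg_2$ is abelian. Hence the Laurent polynomial
\[m=m_0\,u^\beta m'u^{-\beta}\,\rme^{-uX}\]
is a polynomial in $1/u$. It has bounded degree, is analytic in $(\xi,\varepsilon)$, and equals $m_0$ at $(\xi_0,0)$. We conclude that
\begin{equation}
\widehat W=m(u/\varepsilon)\left[\rme^{uX/\varepsilon}u^\beta\right],\qquad m(u/\varepsilon)\to1\ \mbox{ as }(\xi,\varepsilon)\to(\xi_0,0).
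\label{local}
\end{equation}

Let $y'=y-\xi_0\sqrt{|t|}=(\xi-\xi_0)/\varepsilon$. Since $X$ vanishes at $(\xi_0,0)$, Taylor's formula gives
\[X/\varepsilon=X_0+y'X_1+o(1+|y'|)\]
with constant $X_0,X_1\in\fg_2$. For fixed $y'$, formula (\ref{local}) shows that
\[\widehat W\to[\rme^{u(X_0+y'X_1)}u^\beta].\]
At $y'=0$ this is a real datum of type $(1^{|I|})$, which proves (i).

By the definition of $\widehat W$, the limit for a general $y'$ is $\rme^{-\rmi y'uJ}$ times the limit for $y'=0$. By (\ref{slice}) this means $X_1=\Pi(-\rmi J)$. So $[\rme^{uX_1}u^\beta]=[\rme^{-\rmi uJ}u^\beta]$. This datum lies in the big cell, by Lemma \ref{zeros} with $k=1$, $\xi=1$, $\tau=0$. If $|y'|\to\infty$ while $\xi\to\xi_0$, then (\ref{contract}) gives
\[\left[\rme^{uX/\varepsilon}u^\beta\right]=\mathsf{D}_{y'}\left[\rme^{u(X_1+o(1))}u^\beta\right]\to[1].\]
Together with (\ref{local}), this completes the proof of (ii). \hfill$\Box$

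\subsection{Proof of Theorem \ref{main}}

We begin with (b), and fix the sign of $t$. For large $|t|$ the distinct tracks of all poles are ordered, say $x_1(t)<\dots<x_n(t)$. The distances between them tend to infinity.

Let $x_l=v_jt+\delta(t)$ be a track of $\mu_j$, and put $\psi=\rho_j^4t+v_j\delta(t)/2$. By hypothesis it is not a track of any other pole. Multiply all data at the point $(x_l(t),t)$ by $\rme^{-\rmi\psi J}$. By Proposition \ref{one}, the datum at $\mu_j$ then converges to one of type $(1^{n_l})$, where $n_l$ is the multiplicity of the track. The other data converge to vacua. Theorem \ref{global}(i) and Lemma \ref{simple} give
\begin{equation}
\rme^{-\rmi\psi}q(x_l(t)+x',t)\to\sum_{i=1}^{n_l}s_{\mu_j}(x'-c_i,0)f_i ,
\label{window}
\end{equation}
locally uniformly in $x'$, with all derivatives. Since $s_\mu(x,t)=\rme^{\rmi\rho^4t}s_\mu(x-vt,0)$, these are exactly the terms that appear in (b).

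It remains to estimate $q$ on the intervals
\[I_l=\left(x_l(t)+R,\ x_{l+1}(t)-R\right),\qquad l=0,\dots,n,\]
where $x_0=-\infty$ and $x_{n+1}=+\infty$. Take any sequence with $R\to\infty$, $|t|\to\infty$ and $x\in I_l$. By Propositions \ref{one}(ii) and \ref{interp}, $g$ converges along it to a factor that depends only on $l$. So for large $R$ and $|t|$, the function $\chi(g_\infty)$ stays in an arbitrarily short arc of the unit circle on the whole of $I_l$. By Theorem \ref{global}(ii), $\|q\|_{L^2(I_l)}$ is then arbitrarily small. By Theorem \ref{global}(iii), so is $\|q\|_{H^s(I_l)}$. The solitons (\ref{soliton}) belong to $H^s$, so their norms on $I_l$ are small too. Combining this with (\ref{window}) proves (b).

For (a), give each datum $W_j(x,t)$ its own space variable. By Proposition \ref{one}(iii), $\chi(g_\infty)$ extends continuously to $[-\infty,+\infty]^M\times\bbbr$, and so has a continuous argument there. At the corners of the cube this argument does not depend on $t$. The mass is $-1/c$ times its increment along the main diagonal. Hence the mass is finite and conserved, and $q\in H^s$ by Theorem \ref{global}(iii).

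The same increment is obtained along a path of $M$ edges, one in each direction. The $j$-th edge describes a solution with the datum $W_j$ at $\mu_j$ and vacua at all other poles. Part (b) applies to this solution. Its solitons either separate or have orthogonal polarizations, so by Example \ref{scalar} its mass is $4|\mathbf{k}_j|\varphi_j$. Summing over $j$ proves (a).

In case (c) all vacua are trivial. The limit (\ref{window}) on a track of $\mu_j$ therefore depends only on $W_j$, and is the same for $q$ and $q_j$. So (c) follows by applying (b) to $q$ and to each $q_j$. \hfill$\Box$

\begin{ex}
Let the rank be at least $3$, as for the exceptional space $\mathbf{E.VII}$. Take one pole $\mu=\rmi\rho$ with any datum of type $(3,2,1)$. By (\ref{gram}), $q$ is $\rme^{\rmi(\rho^2x-\rho^4t)}$ times a rational function of $x$ and $t$. Its mass is $12\pi$. It splits into six algebraic solitons, located at $x=2\rho^2t+\xi\sqrt{|t|}+O(1)$ with
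\[\xi=0,\ 0,\ \pm12^{1/4},\ \pm\left(36+24\sqrt6\right)^{1/4}.\]
The two central solitons have orthogonal polarizations. A generic pole of the same type also gives six solitons, located at $x=vt+\ell\eta^{-1}\log|t|+O(1)$ with $\ell=0,0,\pm1,\pm2$. \hfill$\Box$
\end{ex}

\begin{rem}
These solutions are in general not sums of scalar solutions in a fixed frame. For one imaginary pole we have $g\to1$ as $x\to+\infty$. So $g\Psi_0$ is the Jost solution for real $\lambda$, and different data give different potentials. The orbit of $[u^\nu]$ under the germs $\gamma=\gamma^\#$ in $G(\cO)$ has real dimension equal to the sum of the positive eigenvalues of $\ad\nu$. For $\mathbf{A.III}$ this is $2\sum_ik_i(m+n+1-2i)$. Thus the $n$-component vector DNLS has a $2kn$-parameter family of type $(k)$. The scalar solutions multiplied by a constant vector account for only $2k+2n-2$ parameters. \hfill$\Box$
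\end{rem}

\begin{rem}
If several poles share a track, the proof of (b) still applies, with one change. On that track the sum of solitons is replaced by the potential whose data are the limits of Proposition \ref{one}, each multiplied by its own phase $\rme^{\rmi\psi_jJ}$. This potential is a bound state of solitons of equal velocity. \hfill$\Box$
\end{rem}

\section{Conclusions}

We have carried the dressing method for quadratic bundles from simple poles on the spaces $\mathbf{A.III}$ to arbitrary rational factors on all irreducible compact Hermitian symmetric spaces. Formula (\ref{gram}) treats generic and embedded poles in the same way and requires no limiting procedure. Every solution it produces is global and obeys vanishing boundary conditions.

The mass and the tracks of a solution depend only on its poles and their partitions. The symmetric space enters them only through its rank, which bounds the number of parts. The remaining parameters of the data affect only the constant shifts and the polarizations. In particular, when all poles are embedded, $\int|q|^2\rmd x$ is $2\pi$ times the number of algebraic solitons into which the solution splits.

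Two questions are not addressed here. For pseudo-Hermitian reductions of mixed signature the positivity in (\ref{gram}) is lost, and regularity has to be studied separately. Over a nonzero background the data still evolve linearly, but the normal forms of Section \ref{dres} no longer reduce their motion to the scalar problems solved in Section \ref{asym}.

\end{document}
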